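\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\DontPrintSemicolon
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\AAA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\select}{select}
\DeclareMathOperator{\prev}{prev}
\DeclareMathOperator{\key}{key}
\DeclareMathOperator{\sort}{sort}
\DeclareMathOperator{\polylog}{polylog}

\title{Sorting Deterministic Automata in Polylogarithmic Depth\\ and Searching Them in Time Linear in the Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
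\maketitle

\begin{abstract}
Co-lex orders (Cotumaccio and Prezza, SODA 2021) extend the Burrows--Wheeler transform from strings to arbitrary finite automata. For a deterministic automaton (DFA) with $n$ states, $m$ transitions and co-lex width $p$, they yield a compressed index that matches a pattern in $\tilde O(p^2)$ time per character. Conditional lower bounds exclude only a sublinear dependence on $p$.

To build the index, one has to sort the states. Becker et al.\ (ESA 2023) do so in $O(m\log n)$ time by partition refinement, which can take $\Omega(n)$ consecutive steps. Prefix doubling (Kim et al., CPM 2023) needs only $O(\log n)$ rounds, but its work bound is quadratic.

We remove the quadratic cost both from doubling and from querying. First, we sort every DFA with $O(\log^2 n)$ calls to an ordinary sorting routine on $O(m)$ records. This gives a deterministic algorithm with near-linear work and polylogarithmic depth, and an external-memory algorithm with $O(\sort(m)\log^2 n)$ I/Os. Second, we give an index of $O(m\log(\sigma p))$ bits, where $\sigma$ is the alphabet size, that spends $O(p\log\log(\sigma p))$ time per character. The exponent of $p$ is optimal under the Orthogonal Vectors Hypothesis.
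\end{abstract}

\section{Introduction}

A text index answers pattern matching queries without scanning the text. Suffix arrays~\cite{MM93} and the FM-index~\cite{FM00} both rest on sorting: once the prefixes of a text are in co-lexicographic (co-lex) order, those ending with a given pattern form an interval. This order is also easy to compute at scale. Prefix doubling~\cite{KMR72,MM93} obtains it by sorting a linear number of short records logarithmically many times. It therefore runs wherever sorting does, including on parallel machines and on disk.

Many applications need to index a set of strings given as a finite automaton, such as a pangenome graph~\cite{SVM14}. The basic operation is then the \emph{subpath query}: given a pattern $P$, find the states at which some path labeled $P$ ends. In general this is hard. Under the Orthogonal Vectors Hypothesis (OVH), no index built in polynomial time answers such queries in time $O(|P|\,m^{1-\eps})$ on graphs with $m$ edges, even deterministic ones~\cite{EMT21}.

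Gagie et al.~\cite{GMS17} identified a class on which the string techniques still work, the \emph{Wheeler automata}, whose states admit a suitable total order. Cotumaccio and Prezza~\cite{CP21} covered all automata by allowing the order to be partial; see also~\cite{CDPP23}. If the order has width $p$, their index stores a DFA over $\sigma$ letters in about $\log\sigma+\log p+O(1)$ bits per transition and spends $\tilde O(p^2)$ time per pattern character. The square arises because a query maintains one interval on each of $p$ chains, and every interval can send transitions into every chain. Since $p$ is at most the number of states, the lower bound of~\cite{EMT21} rules out $p^{1-\eps}$. It leaves open where between $p$ and $p^2$ the true cost lies.

The construction of the index has received more attention. Kim et al.~\cite{KOP23} showed that, for a DFA with $n$ states and $m$ transitions, it suffices to sort two strings per state: the infimum and the supremum of the strings reaching it. They did so by doubling, in $O(n^2\log n)$ time. Their algorithm has few rounds and behaves well in experiments, but a state may have to keep up to $n$ pointers. Earlier doubling algorithms for pangenome graphs can even enlarge the graph exponentially~\cite{SVM14}. Cotumaccio~\cite{Cot23} gave a recursive $O(m+n^2)$-time algorithm, and Becker et al.~\cite{BCC23} reached $O(m\log n)$ time by partition refinement.

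Partition refinement, however, is sequential. On a path labeled $a^n$ it splits off one state at a time, and a linear lower bound is known for parallel algorithms of this type~\cite{GMV23}. It also relies on random access to the whole automaton; the implementation of~\cite{BCC23} uses 33\,GB for 51 million states. To our knowledge, no algorithm for arbitrary DFAs has combined subquadratic work with polylogarithmic depth.

\paragraph{Our contributions.}
We give such an algorithm, with near-linear work, and we determine the exponent of $p$ in the query time for DFAs. Neither result requires the DFA to be acyclic or input-consistent.

The first result reduces sorting a DFA to sorting records. A \emph{sorting step} is one call to a sorting routine followed by a constant number of scans (see Section~\ref{sec:prelim}), and $\sort(m)$ is the I/O cost of sorting $m$ records.

\begin{restatable}{theorem}{thmSort}\label{thm:sort}
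Let $\AAA$ be a DFA with $n$ states and $m$ transitions. The ranks of all infima and suprema of $\AAA$, and a minimum chain partition of its smallest-width co-lex order, can be computed deterministically with $O(\log n)$ sorting steps on $O(m)$ records and $O(\log^2 n)$ sorting steps on $O(n)$ records. In particular, they can be computed with $O(m\log^3 m)$ work and $O(\log^3 m)$ depth on an EREW PRAM, and with $O(\sort(m)\log^2 n)$ I/Os in external memory.
\end{restatable}

We call the method \emph{capped doubling}. Every state holds a prefix of its infimum, read backwards. In each round it follows only the predecessor with the smallest such prefix, and it uses the second smallest prefix as a cap on what it may conclude. With one pointer per state, a round can be carried out by ordinary doubling. Determinism implies that only polynomially many walks compete with the infimum of a state, and every round doubles the number of competing walks that can be resolved.

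The scheme is a form of policy iteration~\cite{How60}, and encoding infima by one predecessor per state comes from~\cite{KOP23,BCC23}. The halving argument in the analysis is of the kind used for parallel tree contraction~\cite{MR85} and for Newton iteration over semirings~\cite{EKL10}. What is new is the cap, together with the observation that determinism makes such an argument apply to infima on cyclic automata.

The second result concerns queries.

\begin{restatable}{theorem}{thmIndex}\label{thm:index}
Every DFA with $m$ transitions, $\sigma$ letters and co-lex width $p$ has an index of $O(m\log(\sigma p))$ bits that answers a subpath query $P$ in $O(|P|\,p\log\log(\sigma p))$ time. Unless OVH fails, there is no constant $\eps>0$ for which an index built in polynomial time answers all such queries in $O(|P|\,p^{1-\eps}\polylog m)$ time.
\end{restatable}

We order all states by their infima, instead of ordering each chain separately. The answer to a query is then one interval together with an antichain of exceptions, and this is how the index returns it. In a DFA, each exception has at most one successor per letter. The time per character is in fact proportional to one plus the number of exceptions present, up to the $\log\log$ factor, and that number can be far below $p$.

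The closest earlier work is on Wheeler DFAs, the case $p=1$. There, Conte et al.~\cite{CCG23} search among infima and suprema, and Maso et al.~\cite{MPT26} show that this search misses at most one state. We list new exceptions with Muthukrishnan's document-listing technique~\cite{Mut02}. The lower bound in Theorem~\ref{thm:index} is a direct consequence of~\cite{EMT21}.

We do not improve the sequential sorting time: with radix sort, our algorithm takes $O(m\log n+n\log^2 n)$ time. Both theorems use determinism. Computing the order of the infima of nondeterministic automata within the parallel bounds of Theorem~\ref{thm:sort} would solve directed reachability within those bounds (Proposition~\ref{prop:nfa}). We have not implemented the algorithms.

\section{Notation and Preliminaries}\label{sec:prelim}

We use a word RAM with words of $\Theta(\log m)$ bits. Logarithms inside $O(\cdot)$ are taken to be at least $1$.

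\paragraph{Words.}
A \emph{word} is a finite or right-infinite sequence of letters, indexed from $1$. Words are compared lexicographically, and a proper prefix of a word is smaller than that word. We write $x|_i$ for the prefix of $x$ of length $\min(i,|x|)$. Two elementary facts are used throughout:
\begin{itemize}
\item Truncation is monotone: $x\le y$ implies $x|_i\le y|_i$.
\item If $x\le y\le z$ and $x$ is a prefix of $z$, then $x$ is a prefix of $y$.
\end{itemize}

\paragraph{Deterministic Finite Automata (DFAs).}
A DFA $\AAA=(Q,\delta,s)$ has a state set $Q$, a source $s$, and a partial transition function $\delta:Q\times\Sigma\to Q$ over an ordered alphabet $\Sigma$. Final states play no role here. As in~\cite{BCC23}, every state is reachable from $s$, no transition enters $s$, and every letter labels a transition. Let $S_u$ be the set of strings leading from $s$ to $u$. These sets are non-empty and pairwise disjoint.

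We add a loop at $s$ labeled by a new letter $\#$, smaller than all others. We count this loop among the $m$ transitions and $\#$ among the $\sigma$ letters. Thus $n=|Q|\le m$ and $\sigma\le m$.

\paragraph{Infima and Suprema.}
We read all strings backwards, so that co-lex order becomes lexicographic order. A \emph{backward walk} from $u$ is a sequence $u=u_0,u_1,\dots$ together with letters $a_1,a_2,\dots$ such that $\delta(u_i,a_i)=u_{i-1}$. It \emph{spells} the word $a_1a_2\cdots$.

\begin{definition}[Infimum and supremum]
Let $B(u)$ be the set of words spelled by infinite backward walks from $u$. The \emph{infimum} of $u$ is $f(u)=\min B(u)$, and its \emph{supremum} is $g(u)=\max B(u)$.
\end{definition}

Both exist: choosing letters greedily gives a word all of whose prefixes are spelled by backward walks, and this word lies in $B(u)$ by K\H{o}nig's lemma. They are the strings $\inf S_u$ and $\sup S_u$ of~\cite{KOP23,BCC23}, reversed, and padded with $\#$ when finite.

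Let $\lambda(u)$ be the smallest letter on a transition entering $u$, and let $N(u)=\{v:\delta(v,\lambda(u))=u\}$. Then
\begin{equation}\label{eq:f}
f(u)=\lambda(u)\cdot\min_{v\in N(u)}f(v).
\end{equation}
A \emph{policy} is a map $\pi$ with $\pi(u)\in N(u)$ for all $u$. It assigns to $u$ the word
\[
w_\pi(u)=\lambda(u)\,\lambda(\pi(u))\,\lambda(\pi^2(u))\cdots\;\in B(u).
\]
If $\pi(u)$ attains the minimum in~\eqref{eq:f} for every $u$, then $w_\pi=f$.

\paragraph{Co-lex Order and Width.}
Write $u\prec v$ if every string of $S_u$ is co-lexicographically smaller than every string of $S_v$. This strict partial order is the smallest-width co-lex order of the DFA~\cite{CP21,CDPP23}. Its \emph{width} $p$ is the size of a largest antichain or, equivalently, of a smallest partition of $Q$ into chains. The next lemma is essentially due to Kim et al.~\cite{KOP23}. Since they assume input consistency, we include a proof in Appendix~\ref{app:prelim}.

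\begin{restatable}{lemma}{lemOrder}\label{lem:order}
Let $u$ and $v$ be states of a DFA.
\begin{enumerate}
\item[(a)] $u\prec v$ holds if and only if $u\ne v$ and $g(u)\le f(v)$.
\item[(b)] If $u\prec v$, then $f(u)<f(v)$.
\item[(c)] If two words among the infima and suprema agree on their first $2n$ letters, they are equal.
\end{enumerate}
\end{restatable}

In view of (c), we fix $L=2n$.

\paragraph{Sorting Steps.}
A \emph{sorting step} on $N$ records, each of $O(1)$ machine words, sorts them and then performs a constant number of prefix computations, such as taking sums or copying a value to the following records. A constant number of steps suffices to replace tuples by their ranks. The same holds for a batch of table lookups, by sorting the requests together with the table.

One step costs $O(N\log N)$ work and $O(\log N)$ depth on an EREW PRAM~\cite{Col88}. In external memory it costs $O(\sort(N))$ I/Os~\cite{AV88}.

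\section{Capped Doubling for Width-Optimal Co-lex Orders of DFAs}\label{sec:sort}

We show how to compute $f(u)|_L$ for all states $u$. The suprema are obtained by the same algorithm after reversing the order of the letters, including $\#$.

If an optimal policy were known, doubling would sort the infima at once. The difficulty is to choose among predecessors whose infima share a long prefix. Following all of them leads to the quadratic bound of~\cite{KOP23}. Following only one may produce letters that do not belong to the infimum. The cap prevents this: a state follows one predecessor, but only for as long as the resulting word does not exceed what is known about the others.

\paragraph{Algorithm.}
The algorithm maintains a finite word $b(u)$ for every state $u$, its \emph{estimate}. Initially $b(u)=\lambda(u)$.

In a round, each state $u$ picks a state $\pi(u)\in N(u)$ with the smallest estimate. If $|N(u)|>1$, it also picks a state $y(u)\in N(u)\setminus\{\pi(u)\}$ with the smallest estimate among the remaining ones, and its \emph{cap} is $c(u)=b(y(u))$. Ties are broken arbitrarily. If $|N(u)|=1$, then $u$ has no cap, and $c(u)$ is omitted from every minimum below.

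The \emph{candidates} of $u$ are the words
\[
W_\infty(u)=w_\pi(u)
\qquad\text{and}\qquad
W_j(u)=w_\pi(u)|_{j+1}\cdot c(\pi^j(u)),
\]
where $j\ge0$ ranges over the indices for which $\pi^j(u)$ has a cap. Thus $W_j(u)$ follows the policy for $j$ steps and then leaves it through a cap. The new estimate is
\begin{equation}\label{eq:def}
b'(u)=\min_{j}\; W_j(u)|_L ,
\end{equation}
with $j=\infty$ included. Algorithm~\ref{alg:capped} summarizes the procedure. Estimates can be long, so they are stored implicitly, as described after the analysis.

\begin{algorithm}[ht]
\caption{Capped Doubling}\label{alg:capped}
\Input{DFA $\AAA=(Q,\delta,s)$ with $n$ states}
\Output{$b(u)=f(u)|_L$ for all $u\in Q$}
$b(u):=\lambda(u)$ for all $u\in Q$\;
\For{$k:=1$ \KwTo $\lfloor 2\log_2 n\rfloor+2$}{
  \ForEach{$u\in Q$ \emph{in parallel}}{
    $\pi(u):=$ a state of $N(u)$ with smallest estimate\;
    \If{$|N(u)|>1$}{
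      $y(u):=$ a state of $N(u)\setminus\{\pi(u)\}$ with smallest estimate\;
      $c(u):=b(y(u))$\;
    }
  }
  compute $b'(u)$ for all $u\in Q$ according to~\eqref{eq:def}\;
  $b:=b'$\;
}
\Return{$b$}
\end{algorithm}

We have $W_0(u)=\lambda(u)c(u)$, $W_{j+1}(u)=\lambda(u)W_j(\pi(u))$ and $W_\infty(u)=\lambda(u)W_\infty(\pi(u))$. As truncation is monotone, it follows that
\begin{equation}\label{eq:rec}
b'(u)=\bigl(\lambda(u)\cdot\min\{c(u),\,b'(\pi(u))\}\bigr)\big|_L .
\end{equation}
The cap in~\eqref{eq:rec} is an old estimate, while the other term is a new one. Information therefore travels arbitrarily far along the policy within one round.

\paragraph{Analysis.}
We first show that the estimates are always correct prefixes. Call $b$ \emph{valid} if, for every state $u$,
\begin{enumerate}
\item[(V1)] $b(u)$ is a non-empty prefix of $f(u)$ of length at most $L$, and
\item[(V2)] $b(u)\le\lambda(u)\,b(v)$ for all $v\in N(u)$.
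\end{enumerate}
The initial estimates are valid.

\begin{lemma}\label{lem:valid}
If $b$ is valid, then $b'$ is valid, and $b(u)$ is a prefix of $b'(u)$ for every $u$.
\end{lemma}
\begin{proof}
We prove by induction on $i\le L$ that $b(u)|_i\le b'(u)|_i\le f(u)|_i$ for all $u$. The case $i=0$ is trivial. For $i<L$, equation~\eqref{eq:rec} gives
\[
b'(u)|_{i+1}=\lambda(u)\cdot\min\{c(u)|_i,\;b'(\pi(u))|_i\}.
\]
By (V2), the word $b(u)|_{i+1}$ is at most $\lambda(u)\cdot c(u)|_i$ and at most $\lambda(u)\cdot b(\pi(u))|_i$. The latter is at most $\lambda(u)\cdot b'(\pi(u))|_i$ by induction. This proves the first inequality.

For the second, let $v\in N(u)$ satisfy $f(u)=\lambda(u)f(v)$. If $v=\pi(u)$, then $b'(\pi(u))|_i\le f(v)|_i$ by induction. Otherwise $c(u)\le b(v)\le f(v)$. In both cases the minimum above is at most $f(v)|_i$.

Hence $b(u)\le b'(u)\le f(u)$. Every candidate of $u$ is a prefix of a word in $B(u)$, because the cap of a state $x$ is a prefix of $f(y(x))$. So $b'(u)$ is a prefix of some $z\in B(u)$, and $b'(u)\le f(u)\le z$ shows that it is a prefix of $f(u)$. This gives (V1). Since $b(u)\le b'(u)$ are both prefixes of $f(u)$, the first is a prefix of the second.

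Finally, (V2) for $v=\pi(u)$ follows from~\eqref{eq:rec}. For any other $v\in N(u)$, we have $b'(u)\le\lambda(u)c(u)\le\lambda(u)b(v)\le\lambda(u)b'(v)$.
\end{proof}

To measure progress, we count the walks that compete with a given word. For a state $u$ and a finite word $t$, let $\omega(u,t)$ be the number of sequences $u=u_0,\dots,u_j$ with $0\le j<|t|$ such that $u_{i+1}\in N(u_i)$ for $i<j$ and $\lambda(u_0)\cdots\lambda(u_j)$ is a prefix of $t$. Thus $\omega(u,t)=0$ unless $t$ has the form $\lambda(u)t'$, in which case
\begin{equation}\label{eq:omega}
\omega(u,t)=1+\sum_{v\in N(u)}\omega(v,t').
\end{equation}

The next lemma is the core of the analysis. Let $b_k$ denote the estimates after $k$ rounds.

\begin{lemma}\label{lem:progress}
Let $u$ be a state and let $t$ be a word with $|t|\le L$ and $t\le f(u)$. If $\omega(u,t)<2^k$, then $t\le b_k(u)$.
\end{lemma}
\begin{proof}
Suppose first that $\omega(u,t)=0$. As $t\le f(u)$, either $t$ is empty or its first letter is smaller than $\lambda(u)$. Every estimate of $u$ starts with $\lambda(u)$, so the claim holds. This covers $k=0$.

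We proceed by induction on $k$ and, for fixed $k\ge1$, on $|t|$. We may assume $t=\lambda(u)t'$. By~\eqref{eq:f}, we have $t'\le f(v)$ for all $v\in N(u)$.

By~\eqref{eq:omega}, at most one $v\in N(u)$ has $\omega(v,t')\ge2^{k-1}$. By the induction on $k$, all other $v\in N(u)$ satisfy $t'\le b_{k-1}(v)$. So at most one of the estimates $b_{k-1}(v)$, $v\in N(u)$, is smaller than $t'$. The cap in round $k$ is the second smallest of these estimates. Hence $t'\le c(u)$ if $u$ has a cap.

Moreover $\omega(\pi(u),t')<2^k$, so the induction on $|t|$ gives $t'\le b_k(\pi(u))$. Equation~\eqref{eq:rec} now yields $b_k(u)\ge(\lambda(u)t')|_L=t$.
\end{proof}

Determinism enters the bound on the number of rounds only through the following count.

\begin{lemma}\label{lem:rounds}
Algorithm~\ref{alg:capped} returns $b(u)=f(u)|_L$ for every state $u$.
\end{lemma}
\begin{proof}
Let $t=f(u)|_L$. In a sequence counted by $\omega(u,t)$ we have $u_i=\delta(u_{i+1},t[i+1])$ for all $i<j$. The sequence is therefore determined by $j$ and $u_j$, and $\omega(u,t)\le nL=2n^2$. For $k=\lfloor2\log_2n\rfloor+2$ this is less than $2^k$, so Lemma~\ref{lem:progress} gives $t\le b_k(u)$. By (V1), $b_k(u)$ is a prefix of $t$. Hence the two are equal.
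\end{proof}

\paragraph{Implementing a Round.}
We store the estimates as a policy $\rho$ and lengths $\kappa$ such that $b(u)=w_\rho(u)|_{\kappa(u)}$. Initially $\rho$ is arbitrary and all lengths are $1$.

The next lemma collects the operations that we need on graphs with one pointer per node. Its proof uses standard doubling~\cite{KMR72} and is given in Appendix~\ref{app:tools}. Let $H$ be the least integer with $2^H>L$.

\begin{restatable}{lemma}{lemTools}\label{lem:tools}
Let $\varphi$ map a set of $O(n)$ labeled nodes to itself, and let $w(z)$ be the infinite word of the labels of $z,\varphi(z),\varphi^2(z),\dots$. Each of the following tasks takes $O(\log n)$ sorting steps on $O(n)$ records. All lists have length $O(n)$, and $0\le t\le L$.
\begin{enumerate}
\item[(a)] For a list of pairs $(z,t)$, compute the nodes $\varphi^t(z)$.
\item[(b)] For a list of pairs $(z,z')$, compute the length of the longest common prefix of $w(z)|_L$ and $w(z')|_L$.
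\item[(c)] For a list of pairs $(z,t)$, rank the words $w(z)|_t$, giving equal words equal ranks.
\item[(d)] Given a set $U$ of nodes with integers $d(x),q(x)=O(n)$ for $x\in U$, find for every node $z$ an index $0\le j<2^H$ and the node $x=\varphi^j(z)$ such that $x\in U$ and $(j+d(x),\,q(x))$ is lexicographically smallest, or report that there is none.
\end{enumerate}
\end{restatable}

To evaluate~\eqref{eq:def}, we compare each cap with the policy word only once. After that, the candidates can be ordered by short keys.

\begin{lemma}\label{lem:round}
Given $(\rho,\kappa)$ representing valid estimates $b$, a pair $(\rho',\kappa')$ representing $b'$ can be computed with $O(1)$ sorting steps on $O(m)$ records and $O(\log n)$ sorting steps on $O(n)$ records.
\end{lemma}
\begin{proof}
Rank the estimates by Lemma~\ref{lem:tools}(c). Attach to every pair $(u,v)$ with $v\in N(u)$ the rank of $b(v)$, and sort the pairs by $u$ and by this rank. This yields $\pi$ and $y$, and it is the only place where $O(m)$ records are handled. From now on we apply Lemma~\ref{lem:tools} to the disjoint union of the graphs of $\rho$ and $\pi$.

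\emph{Keys.} For every state $x$ with a cap, use (b) to compute the length $d(x)$ of the longest common prefix of $c(x)=w_\rho(y(x))|_{\kappa(y(x))}$ and $w_\pi(\pi(x))$. Write
\[
c(x)=w_\pi(\pi(x))|_{d(x)}\cdot\gamma(x).
\]
The remainder $\gamma(x)$ is the prefix of $w_\rho(\rho^{d(x)}(y(x)))$ of length $\kappa(y(x))-d(x)$.

Let $U$ be the set of states $x$ with $c(x)<w_\pi(\pi(x))$. Equivalently, $\gamma(x)$ is empty or its first letter is smaller than letter $d(x)+1$ of $w_\pi(\pi(x))$. We determine $U$ using (a). Using (c), we compute for each $x\in U$ the rank $q(x)$ of $\gamma(x)$.

\emph{The smallest candidate.} Fix $u$, and let $x=\pi^j(u)$ have a cap. If $x\notin U$, then $W_j(u)>W_\infty(u)$. If $j\ge2^H$, then $W_j(u)|_L=W_\infty(u)|_L$. Both kinds of candidate can be ignored. For $x\in U$ we have
\[
W_j(u)=w_\pi(u)|_{j+1+d(x)}\cdot\gamma(x),
\]
and at position $j+d(x)+2$ this word has either ended or has a smaller letter than $w_\pi(u)$. So it is smaller than $W_\infty(u)$, and smaller than every candidate that follows $w_\pi(u)$ for longer. Two candidates that leave $w_\pi(u)$ at the same position compare as their remainders do. The remaining candidates are thus ordered by the keys $(j+d(x),q(x))$, and (d) finds a smallest one.

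If (d) returns $j$ and $x$, then $b'(u)=W_j(u)|_L$, and we set $\kappa'(u)=\min\{L,\,j+1+\kappa(y(x))\}$. If it returns nothing, then $b'(u)=W_\infty(u)|_L$, and we set $j=\infty$ and $\kappa'(u)=L$. In both cases $\kappa'(u)=|b'(u)|$.

\emph{The new policy.} Set $\rho'(u)=y(u)$ if $j=0$, and $\rho'(u)=\pi(u)$ otherwise. We claim that $b'(u)$ is a prefix of $\lambda(u)\,b'(\rho'(u))$.

If $j=0$, then $b'(u)$ is a prefix of $\lambda(u)\,b(y(u))$, and the claim follows from Lemma~\ref{lem:valid}. Otherwise $W_j(u)$ is $\lambda(u)$ followed by a candidate of $\pi(u)$, so $b'(u)\ge(\lambda(u)\,b'(\pi(u)))|_L$. By~\eqref{eq:rec} equality holds, which proves the claim.

Applying the claim repeatedly shows that $b'(u)$ is a prefix of $w_{\rho'}(u)$. Hence $(\rho',\kappa')$ represents $b'$.
\end{proof}

\paragraph{Computing the Chain Partition.}
We run Algorithm~\ref{alg:capped} once for the infima and once for the suprema. We then apply Lemma~\ref{lem:tools}(c), with the original order of the letters, to the disjoint union of the two final policies. By Lemma~\ref{lem:rounds} and Lemma~\ref{lem:order}(c), this ranks all words $f(u)$ and $g(u)$.

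By Lemma~\ref{lem:order}(a), $\prec$ is an interval order, and a minimum chain partition is an optimal coloring of the intervals~\cite{KOP23}. Appendix~\ref{app:chains} computes one with $O(\log n)$ further sorting steps on $O(n)$ records. Together with Lemma~\ref{lem:round} and the cost of a sorting step, this proves our first theorem.

\thmSort*

\section{Subpath Queries in Time Linear in the Width}\label{sec:index}

We now turn the output of Theorem~\ref{thm:sort} into an index. Number the states $1,\dots,n$ by non-decreasing infimum, breaking ties arbitrarily, and fix a partition of $Q$ into $p$ chains. Queries report states by these numbers.

For a finite word $\alpha$ over $\Sigma$, let $T(\alpha)$ be the set of states $u$ such that $\alpha$ is a prefix of a word in $B(u)$. The answer to a subpath query $P$ is $T(\alpha)$, where $\alpha$ is the reverse of $P$. Reading the next pattern letter $a$ turns $\alpha$ into $a\alpha$, and
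\[
T(a\alpha)=\{\delta(u,a):u\in T(\alpha),\ \delta(u,a)\text{ is defined}\}.
\]

\paragraph{Outline.}
Let $\ell(\alpha)$ be the number of states with $f(u)<\alpha$. The states whose infimum starts with $\alpha$ come next in our numbering; let them be $\ell(\alpha)+1,\dots,r(\alpha)$, where $r(\alpha)=\ell(\alpha)$ if there are none. The \emph{exceptions} of $\alpha$ are the states in
\[
X(\alpha)=\{u\in T(\alpha):u\le\ell(\alpha)\}.
\]

\begin{lemma}\label{lem:shape}
The set $T(\alpha)$ is the disjoint union of $\{\ell(\alpha)+1,\dots,r(\alpha)\}$ and $X(\alpha)$. Moreover, $X(\alpha)$ is an antichain of $\prec$. In particular, it contains at most one state of each chain, and $|X(\alpha)|\le p$.
\end{lemma}
\begin{proof}
The interval is contained in $T(\alpha)$ because $f(u)\in B(u)$. If $u\in T(\alpha)$, then $f(u)$ is at most some word starting with $\alpha$, so $u\le r(\alpha)$. This proves the first claim. For $u,v\in X(\alpha)$ we have $f(v)<\alpha\le g(u)$. By Lemma~\ref{lem:order}(a), $u\prec v$ does not hold.
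\end{proof}

The query algorithm maintains the triple $(\ell,r,X)$, starting from $(0,n,\emptyset)$ for the empty word. At the end, $|T(\alpha)|=r-\ell+|X|$, and the states can be listed in constant time each.

\paragraph{Data Structure.}
Number the transitions $1,\dots,m$ by letter and, within a letter, by the number of their source state. A transition $e$ from $u$ to $v$ with letter $a$ has
\[
\key(e)=a\,f(u)\in B(v).
\]
Keys are non-decreasing in $e$. Let $\prev(e)$ be the largest $e'<e$ that enters the same state as $e$. If there is none, we put $\prev(e)=\infty$ and call $e$ \emph{first}. The key of the first transition entering $v$ is $f(v)$.

For a letter $a$ and $0\le i\le n$, let $\tau(a,i)$ be the number of transitions that have a letter smaller than $a$, or have letter $a$ and a source at most $i$. Then $\delta(i,a)$ is defined if and only if $\tau(a,i)>\tau(a,i-1)$, in which case it is the target of transition $\tau(a,i)$.

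The chains are needed only to compress the targets, as in~\cite{CP21}. The details are in Appendix~\ref{app:repr}.

\begin{restatable}{lemma}{lemRepr}\label{lem:repr}
There is a data structure of $O(m\log(\sigma p))$ bits that computes each of the following in $O(\log\log(\sigma p))$ time:
\begin{enumerate}
\item[(a)] the value $\tau(a,i)$;
\item[(b)] the number of first transitions among $1,\dots,e$;
\item[(c)] the target of a transition $e$, the chain of that target, and $\prev(e)$;
\item[(d)] a transition with smallest value of $\prev$ in a given interval of transitions.
\end{enumerate}
\end{restatable}

\paragraph{Query Algorithm.}
Algorithm~\ref{alg:step} processes one letter. New exceptions have two possible origins. They are successors of old exceptions, which we follow one by one, or successors of the interval, which we find through $\prev$.

\begin{algorithm}[ht]
\caption{Extending a Match by One Letter}\label{alg:step}
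\Input{$(\ell,r,X)=(\ell(\alpha),r(\alpha),X(\alpha))$ and a letter $a\in\Sigma$}
\Output{$(\ell(a\alpha),r(a\alpha),X(a\alpha))$}
$e_\ell:=\tau(a,\ell)$;\quad $e_r:=\tau(a,r)$\;
$\ell':=$ number of first transitions among $1,\dots,e_\ell$\;
$r':=$ number of first transitions among $1,\dots,e_r$\;
$X':=\{\delta(u,a): u\in X,\ \delta(u,a)\text{ is defined},\ \delta(u,a)\le\ell'\}$\label{line:old}\;
add to $X'$ the target of every $e$ with $e_\ell<e\le e_r$ and $\prev(e)\le e_\ell$\label{line:new}\;
\Return{$(\ell',r',X')$}
\end{algorithm}

\begin{lemma}\label{lem:step}
Algorithm~\ref{alg:step} is correct and takes time
\[
O\bigl((1+|X(\alpha)|+|X(a\alpha)|)\log\log(\sigma p)\bigr).
\]
\end{lemma}
\begin{proof}
The transitions $1,\dots,e_\ell$ are exactly those with key smaller than $a\alpha$. The transitions $e_\ell+1,\dots,e_r$ are exactly those whose key starts with $a\alpha$. They are also exactly the transitions with letter $a$ that leave the states $\ell+1,\dots,r$. Since the infimum of a state is the key of its first transition, $\ell'=\ell(a\alpha)$ and $r'=r(a\alpha)$.

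By Lemma~\ref{lem:shape}, a state $v$ belongs to $X(a\alpha)$ if and only if $v\le\ell'$ and $v$ is entered with letter $a$ from $X$ or from $\{\ell+1,\dots,r\}$. Line~\ref{line:old} handles the first case.

For the second case, note that $v\le\ell'$ holds if and only if some transition among $1,\dots,e_\ell$ enters $v$. So we need the states entered both by one of $1,\dots,e_\ell$ and by one of $e_\ell+1,\dots,e_r$. For each such state, exactly one entering transition $e$ in the latter interval has $\prev(e)\le e_\ell$, namely the earliest one. For no other state is there such a transition. Hence Line~\ref{line:new} handles the second case and reports each state once.

By determinism, Line~\ref{line:old} uses $O(1)$ operations of Lemma~\ref{lem:repr} per state of $X$. For Line~\ref{line:new}, find a transition $e$ with smallest $\prev(e)$ in the interval. If $\prev(e)>e_\ell$, stop. Otherwise report $e$ and recurse on the non-empty parts of the interval on either side of it. This takes $O(1+|X(a\alpha)|)$ operations.

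To remove duplicates we use a work array with one flag per chain. This suffices because a chain contains at most one exception. The flags are cleared afterwards by traversing $X'$.
\end{proof}

Lemmas~\ref{lem:shape} and~\ref{lem:step} bound the time per letter by $O(p\log\log(\sigma p))$, with $O(p)$ words of working space. The lower bound is derived in Appendix~\ref{app:lower}. This proves our second theorem.

\thmIndex*

\begin{thebibliography}{99}
\small
\bibitem{AV88} A. Aggarwal and J. S. Vitter. The input/output complexity of sorting and related problems. \emph{Commun. ACM} 31(9), 1988.
\bibitem{ABPS26} V. Ashvinkumar, A. Bernstein, M. Probst Gutenberg, and T. Saranurak. Parallel reachability and shortest paths on non-sparse digraphs: Near-linear work and sub-square-root depth. arXiv:2605.03892, 2026.
\bibitem{BCC23} R. Becker, M. C\'aceres, D. Cenzato, S.-H. Kim, B. Kodric, F. Olivares, and N. Prezza. Sorting finite automata via partition refinement. \emph{ESA}, 2023. arXiv:2305.05129.
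\bibitem{Col88} R. Cole. Parallel merge sort. \emph{SIAM J. Comput.} 17(4), 1988.
\bibitem{CCG23} A. Conte, N. Cotumaccio, T. Gagie, G. Manzini, N. Prezza, and M. Sciortino. Computing matching statistics on Wheeler DFAs. \emph{DCC}, 2023.
\bibitem{Cot23} N. Cotumaccio. Prefix sorting DFAs: A recursive algorithm. \emph{ISAAC}, 2023.
\bibitem{CDPP23} N. Cotumaccio, G. D'Agostino, A. Policriti, and N. Prezza. Co-lexicographically ordering automata and regular languages -- Part I. \emph{J. ACM} 70(4), 2023.
\bibitem{CP21} N. Cotumaccio and N. Prezza. On indexing and compressing finite automata. \emph{SODA}, 2021.
\bibitem{EMT21} M. Equi, V. M\"akinen, and A. I. Tomescu. Graphs cannot be indexed in polynomial time for sub-quadratic time string matching, unless SETH fails. \emph{SOFSEM}, 2021. arXiv:2002.00629.
\bibitem{EKL10} J. Esparza, S. Kiefer, and M. Luttenberger. Newtonian program analysis. \emph{J. ACM} 57(6), 2010.
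\bibitem{FM00} P. Ferragina and G. Manzini. Opportunistic data structures with applications. \emph{FOCS}, 2000.
\bibitem{FH11} J. Fischer and V. Heun. Space-efficient preprocessing schemes for range minimum queries on static arrays. \emph{SIAM J. Comput.} 40(2), 2011.
\bibitem{GMS17} T. Gagie, G. Manzini, and J. Sir\'en. Wheeler graphs: A framework for BWT-based data structures. \emph{Theor. Comput. Sci.} 698, 2017.
\bibitem{GMR06} A. Golynski, J. I. Munro, and S. S. Rao. Rank/select operations on large alphabets: A tool for text indexing. \emph{SODA}, 2006.
\bibitem{GMV23} J. F. Groote, J. Martens, and E. P. de Vink. Lowerbounds for bisimulation by partition refinement. \emph{Log. Methods Comput. Sci.} 19(2), 2023.
\bibitem{How60} R. A. Howard. \emph{Dynamic Programming and Markov Processes}. MIT Press, 1960.
\bibitem{JLS19} A. Jambulapati, Y. P. Liu, and A. Sidford. Parallel reachability in almost linear work and square root depth. \emph{FOCS}, 2019.
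\bibitem{KMR72} R. M. Karp, R. E. Miller, and A. L. Rosenberg. Rapid identification of repeated patterns in strings, trees and arrays. \emph{STOC}, 1972.
\bibitem{KOP23} S.-H. Kim, F. Olivares, and N. Prezza. Faster prefix-sorting algorithms for deterministic finite automata. \emph{CPM}, 2023. arXiv:2304.10962.
\bibitem{MM93} U. Manber and G. Myers. Suffix arrays: A new method for on-line string searches. \emph{SIAM J. Comput.} 22(5), 1993.
\bibitem{MPT26} R. Maso, N. Prezza, and C. Tosoni. Faster cache-efficient pattern matching for deterministic Wheeler pangenome graphs. arXiv:2607.02113, 2026.
\bibitem{MR85} G. L. Miller and J. H. Reif. Parallel tree contraction and its application. \emph{FOCS}, 1985.
\bibitem{Mun96} J. I. Munro. Tables. \emph{FSTTCS}, 1996.
\bibitem{Mut02} S. Muthukrishnan. Efficient algorithms for document retrieval problems. \emph{SODA}, 2002.
\bibitem{SVM14} J. Sir\'en, N. V\"alim\"aki, and V. M\"akinen. Indexing graphs for path queries with applications in genome research. \emph{IEEE/ACM Trans. Comput. Biol. Bioinform.} 11(2), 2014.
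\end{thebibliography}

\appendix

\section{Deferred Material for Section~\ref{sec:prelim}}\label{app:prelim}

\lemOrder*
\begin{proof}
For a string $\beta$, let $\hat\beta$ be its reverse followed by infinitely many letters $\#$. Then $\beta$ is co-lexicographically smaller than $\beta'$ if and only if $\hat\beta<\hat\beta'$. Since $\#$ labels only the loop at $s$, we have $\beta\in S_u$ if and only if $\hat\beta\in B(u)$. Every finite backward walk can be continued to $s$. Hence every finite prefix of a word in $B(u)$ is a prefix of $\hat\beta$ for some $\beta\in S_u$.

(a) Let $u\ne v$ and $g(u)\le f(v)$. For $\beta\in S_u$ and $\beta'\in S_v$ we get $\hat\beta\le\hat\beta'$, and $\beta\ne\beta'$ by determinism. So $u\prec v$.

Conversely, $u\prec v$ implies $u\ne v$, as $S_u$ is non-empty. Suppose that $g(u)>f(v)$. The two words first differ at some finite position. Extending their prefixes up to that position gives $\beta\in S_u$ and $\beta'\in S_v$ with $\hat\beta>\hat\beta'$, which contradicts $u\prec v$.

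(b) Take $\beta\in S_u$. By (a), $f(u)\le\hat\beta\le g(u)\le f(v)$. If $f(u)=f(v)$, then $\hat\beta=f(v)\in B(v)$. So $\beta\in S_u\cap S_v$, which is impossible.

(c) The infima are the words of one policy, and the suprema are the words of one policy for the reversed order of the letters. Together these form a graph on $2n$ labeled nodes with one pointer each. Partition its nodes by the first $i$ letters of their words. The partition for $i+1$ refines the one for $i$ and is determined by it, by the labels and by the pointers. So once two consecutive partitions coincide, all later ones do. There are at most $2n-1$ proper refinements, and the claim follows.
\end{proof}

\section{Deferred Material for Section~\ref{sec:sort}}

\subsection{Doubling on Graphs with One Pointer per Node}\label{app:tools}

\lemTools*
\begin{proof}
For $i=0,\dots,H$, compute the tables $\varphi_i=\varphi^{2^i}$ and $R_i$, where $R_i(z)$ is the rank of $w(z)|_{2^i}$. We have $\varphi_{i+1}(z)=\varphi_i(\varphi_i(z))$, and $R_{i+1}(z)$ is the rank of the pair $(R_i(z),R_i(\varphi_i(z)))$. Each level takes $O(1)$ sorting steps. The same holds for each level of the procedures below, in which all list entries are processed together.

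(a) Let $t_i$ be $t$ with its $i$ lowest bits cleared, and let $z_i=\varphi^{t_i}(z)$. Then $z_H=z$. The node $z_i$ equals $\varphi_i(z_{i+1})$ if bit $i$ of $t$ is set, and $z_{i+1}$ otherwise. The answer is $z_0$.

(b) Start with a counter equal to $0$. For $i=H-1,\dots,0$, if $R_i(z)=R_i(z')$, add $2^i$ to the counter and replace $z,z'$ by $\varphi_i(z),\varphi_i(z')$. The final value is the length of the longest common prefix of the original words, capped at $2^H-1\ge L$. Return its minimum with $L$.

(c) Pad each word $w(z)|_t$ to length $2^H$ with a new letter $\square$, smaller than all others. This preserves the order. Let $D_i$ be the block of the padded word at positions $t_i+1,\dots,t_i+2^i$, which contains position $t+1$. Then $D_0=\square$, the block $D_H$ is the whole padded word, and
\[
D_{i+1}=\begin{cases}
w(z_{i+1})|_{2^i}\cdot D_i&\text{if bit $i$ of $t$ is set,}\\
D_i\cdot\square^{2^i}&\text{otherwise,}
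\end{cases}
\]
with $z_{i+1}$ as in (a). At level $i$ we rank the following $O(n)$ words of length $2^i$ together: the blocks $D_i$ of all list entries, the words $w(z)|_{2^i}$ of all nodes, and $\square^{2^i}$. Every word of level $i+1$ is a concatenation of two words of level $i$, so the next ranks are ranks of pairs. Level $H$ gives the answer.

(d) Let $M_i(z)$ be the smallest tuple $(j+d(x),q(x),j,x)$ with $0\le j<2^i$ and $x=\varphi^j(z)\in U$, or $\infty$ if there is none. The table $M_0$ is immediate, and
\[
M_{i+1}(z)=\min\{M_i(z),\;M_i(\varphi_i(z))+(2^i,0,2^i,0)\}.
\]
The answer is read from $M_H(z)$.
\end{proof}

\subsection{Minimum Chain Partition}\label{app:chains}

We use the standard first-in, first-out coloring of intervals. Every state $u$ has an \emph{opening} event with key $(f(u),1)$. It also has a \emph{closing} event, with key $(g(u),0)$ if $f(u)<g(u)$ and key $(g(u),2)$ otherwise. Sort the $2n$ events, using the ranks of the words. Every state opens before it closes.

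We claim that $u$ closes before $v$ opens if and only if $u\prec v$. For $u=v$, and for $g(u)\ne f(v)$, this follows from Lemma~\ref{lem:order}(a). If $u\ne v$ and $g(u)=f(v)$, then $u\prec v$, and Lemma~\ref{lem:order}(b) gives $f(u)<g(u)$. So the closing event of $u$ has tag $0$ and precedes the opening of $v$.

By a prefix sum, compute the largest number $p'$ of states that are open at the same time. These states form an antichain, so $p'\le p$. For $i=1,\dots,n-p'$, link the state of the $i$-th closing event to the state of the $(p'+i)$-th opening event. At least $i$ closings precede that opening, so every link goes upwards in $\prec$.

Each state has at most one incoming and one outgoing link. The $n-p'$ links therefore form $p'$ chains, which shows that $p'=p$ and that the partition is minimum. Lemma~\ref{lem:tools}(a), applied to the links with a loop at the end of each chain and with $t=n$, labels every state by the last state of its chain.

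\subsection{Limits of the Method}

The logarithmic number of rounds cannot be avoided by Algorithm~\ref{alg:capped}. Take a complete binary tree of height $h$ with all edges directed towards the root and labeled $a$. Connect $s$ to the leaves using distinct new letters. After $k$ rounds, a node of height at least $k+1$ has an estimate of length at most $k+1$. This follows by induction, since its cap in round $k$ is a prefix of $a^k$. So the root needs $\Omega(h)=\Omega(\log n)$ rounds.

For nondeterministic automata (NFAs), infima are defined in the same way and Lemma~\ref{lem:progress} still holds, but $\omega$ can be exponential. The next proposition shows that this obstacle is not specific to our algorithm. The published reachability algorithms with near-linear work have polynomial depth~\cite{JLS19,ABPS26}.

\begin{proposition}\label{prop:nfa}
Single-source reachability in a directed graph reduces, with $O(1)$ sorting steps, to ranking the infima of an input-consistent NFA of linear size over three letters.
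\end{proposition}
\begin{proof}
Let $G$ be the graph and $v_0$ its source vertex. Use the letters $a<b<c$, and take as states the vertices of $G$ together with $s$, $z$ and $z'$. Add the transitions
\[
s\xrightarrow{a}v_0,\qquad s\xrightarrow{c}z,\qquad z\xrightarrow{b}z',\qquad z'\xrightarrow{b}z'.
\]
For every vertex $v\ne v_0$, add $z\xrightarrow{b}v$, and add $u\xrightarrow{b}v$ for every arc $(u,v)$ of $G$.

Then $f(z')=bbb\cdots$. If $v$ is reachable from $v_0$ by a path of length $d$, then $B(v)$ contains a word starting with $b^da$, so $f(v)<f(z')$. Otherwise every word of $B(v)$ equals $bbb\cdots$ or starts with $b^dc$ for some $d$, so $f(v)\ge f(z')$.
\end{proof}

\section{Deferred Material for Section~\ref{sec:index}}

\subsection{Data Structure Details}\label{app:repr}

For a sequence $Y$, let $\rank_j(Y,i)$ be the number of occurrences of $j$ in $Y[1..i]$, and let $\select_j(Y,k)$ be the position of the $k$-th occurrence. We use three known structures.
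\begin{itemize}
\item A bit vector of length $N$ supports access, rank and select in constant time within $O(N)$ bits~\cite{Mun96}.
\item A sequence of length $N$ over $k\le N$ symbols supports these operations in $O(\log\log k)$ time within $O(N\log k)$ bits~\cite{GMR06}.
\item For an array of length $N$, there is a structure of $O(N)$ bits that returns the position of a minimum in any interval in constant time, without access to the array~\cite{FH11}.
\end{itemize}
An array of $k\le m$ machine words takes $O(k\log m)=O(m\log k)$ bits. Arrays with one entry per letter or per chain therefore fit within our space bound.

\lemRepr*
\begin{proof}
(a) Store the letters of all transitions, grouped by source state in the order $1,\dots,n$, as a sequence $Y$. Store the out-degrees in unary, so that the number $o(i)$ of transitions with source at most $i$ is obtained by one select operation. Store also, for each letter $a$, the number $C_a$ of transitions with a smaller letter. Then $\tau(a,i)=C_a+\rank_a(Y,o(i))$.

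(b) Store a bit vector marking the first transitions, and use rank.

(c) We first show that transitions enter each chain in the order of the chain. Let $e$ lead from $u$ to $v$ with letter $a$, let $e'$ lead from $u'$ to $v'$ with letter $a'$, and let $v\prec v'$. Then
\[
a\,g(u)\le g(v)\le f(v')\le a'f(u').
\]
So either $a<a'$, or $a=a'$ and $g(u)\le f(u')$. In the second case $u\ne u'$ by determinism. Lemma~\ref{lem:order} then gives $u\prec u'$ and $f(u)<f(u')$. In both cases $e<e'$. By Lemma~\ref{lem:order}(b), the states of a chain also appear in our numbering in the order of the chain.

Store the sequence $Z$, where $Z[e]$ is the chain of the target of transition $e$, and the sequence $Z'$, where $Z'[u]$ is the chain of state $u$. Consider the list of all transitions sorted by $(Z[e],e)$. Store a bit vector $F$ marking the first transitions in this list. Store also, for each chain $j$, the number $h_j$ of transitions entering chains before $j$.

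Given $e$, compute $j=Z[e]$ and $k=\rank_j(Z,e)$. Then $e$ is at position $h_j+k$ of the list. In the part of the list belonging to chain $j$, the transitions entering one state are consecutive, and the states appear in the order of the chain. Hence the target of $e$ is
\[
\select_j\bigl(Z',\;\rank_1(F,h_j+k)-\rank_1(F,h_j)\bigr).
\]
Moreover, $\prev(e)=\infty$ if $F[h_j+k]=1$, and $\prev(e)=\select_j(Z,k-1)$ otherwise.

(d) Store the range minimum structure for the array $\prev$, without the array itself.

The sequences $Y$, $Z$ and $Z'$, together with the arrays of the $C_a$ and the $h_j$, take $O(m\log(\sigma p))$ bits. Everything else takes $O(m)$ bits.
\end{proof}

The sequences, bit vectors and arrays named in this proof, as well as $\prev$, are obtained from the output of Theorem~\ref{thm:sort} with a constant number of sorting steps. The three cited structures are then built on top of them.

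\subsection{The Lower Bound}\label{app:lower}

OVH states that, for no constant $\eps>0$, can one decide in $O(N^{2-\eps}\operatorname{poly}(d))$ time whether two sets of $N$ vectors in $\{0,1\}^d$ contain an orthogonal pair. We use the following case of a theorem of Equi, M\"akinen and Tomescu~\cite{EMT21}.

Let $0<\eta<1$. Unless OVH fails, no algorithm preprocesses a node-labeled graph with edge set $E$ in polynomial time and then decides in $O(|E|^{\eta}|P|)$ time whether some path spells a given pattern $P$. This holds even for acyclic graphs with binary labels in which the out-neighbors of every node have distinct labels.

Let $G$ be such a graph. Isolated nodes affect only patterns of length one, so we may assume that there are none. Label every edge by the label of its head. Let $v_1,\dots,v_k$ be the nodes without incoming edges. Add a path $s,z_1,\dots,z_k$ whose transitions carry a third letter, and add a transition from each $z_i$ to $v_i$ carrying the label of $v_i$.

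The result is a DFA with $O(|E|)$ states and transitions, all reachable from $s$. A non-empty binary pattern labels a path of this DFA if and only if it is spelled by a path of $G$. The width satisfies $p=O(|E|)$. For $0<\eps<1$, an index with query time $O(|P|\,p^{1-\eps}\polylog m)$ would therefore give query time $O(|E|^{1-\eps/2}|P|)$ on $G$. This contradicts OVH.

\end{document}
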